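\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CPT}{\mathrm{CPT}}
\newcommand{\EPC}{\mathrm{EPC}}
\newcommand{\Piso}{P_{\mathrm{iso}}}
\newcommand{\Atoms}{\mathsf{Atoms}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\Union}{\mathsf{Union}}
\newcommand{\Unique}{\mathsf{Unique}}
\newcommand{\Card}{\mathsf{Card}}
\newcommand{\Old}{\mathrm{Old}}
\newcommand{\New}{\mathrm{New}}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\bx}{\bar x}

\title{From Choiceless Polynomial Time to the\\ Extended Polynomial Calculus by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

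\begin{abstract}
Pago proved that graphs distinguished in Choiceless Polynomial Time with counting (CPT) have polynomial-size non-isomorphism refutations in the degree-$3$ extended polynomial calculus, even when only products and averaged sums may be abbreviated. We give a short, self-contained proof. It follows the program term by term using two double-counting identities. Deep Weisfeiler Leman, coherent configurations and pebble games are not needed.
\end{abstract}

\section{Introduction and results}

A logic and a proof system can be compared by asking which graphs they tell apart. Berkholz and Grohe \cite{BG} matched the Weisfeiler Leman algorithm, and hence bounded-variable counting logic, with the bounded-degree monomial calculus. Further correspondences of this kind hold for fixed-point logics \cite{GGPP}. \emph{Choiceless Polynomial Time} \cite{BGS} goes beyond these logics because it can build nested sets over its input. Pago showed that the \emph{extended polynomial calculus} can keep up with it. Below, $\EPC_3$ is the degree-$3$ fragment of this calculus over $\mathbb Q$, and $\Piso(G,H)$ is the usual polynomial system stating that $G\cong H$.

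\begin{theorem}[Pago {\cite[Theorem 1]{Pago}}]\label{thm:main}
Suppose that $\CPT$ distinguishes all graphs in a class $\mathcal K$. Then for all non-isomorphic $G,H\in\mathcal K$, the system $\Piso(G,H)$ has an $\EPC_3$-refutation of polynomial size in which every extension variable abbreviates a polynomial of the form $X\cdot Y$ or $\frac1n\sum_{i=1}^{n^2}X_i$.
\end{theorem}

We call refutations with only these two kinds of extension axioms \emph{restricted}. Pago uses the theorem to transfer lower bounds to CPT and to separate $\EPC_3$ from the bounded-degree polynomial calculus. It has since been recast for the symmetric Ideal Proof System \cite{DGKP}. The separation of CPT from polynomial time, which motivated it, has recently been announced in \cite{OpenAI}.

The proof in \cite{Pago} translates CPT into Deep Weisfeiler Leman and relies on the normal form for that model from \cite{GSW}. It then derives the axioms of a new isomorphism system after every pairing and every contraction. This takes several lemmas on coherent configurations, a link between the colouring of $G\uplus H$ and the bijective pebble game, and the simulation of that game from \cite{BG}. We know of no earlier proof that avoids this route. Ours uses none of these results and gives the following explicit bound.

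\begin{theorem}\label{thm:explicit}
Let $\Pi$ be a $\CPT$-sentence with at most $k\ge1$ variables such that $G\models\Pi$ and $H\not\models\Pi$. Let $N$ bound both $|V(H)|$ and the number of objects that are active in the run of $\Pi$ on $G$. Then $\Piso(G,H)$ has a restricted $\EPC_3$-refutation of size $N^{O(k)}$ whose coefficients have $O(k\log N)$ bits. The implied constants are absolute.
\end{theorem}

The idea is to maintain a matrix $X$ whose rows and columns are indexed by the objects built so far on $G$ and on $H$, and whose row and column sums are provably $1$. One double count shows that the relations which $X$ provably preserves are closed under counting logic (Lemma~\ref{lem:count}). A second shows that $X$ extends to the classes of any preserved equivalence relation on tuples (Lemma~\ref{lem:add}). This suffices, because a set created by a term can be identified with the class of assignments that produce it. The second identity requires no regularity of the classes, which is why coherent configurations disappear. The two graphs are never merged, so no normal form is needed either.

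Several ingredients come from earlier work. The first double count is that of \cite[Lemma 4.2]{BG}, with formulas in place of games. The second is the derivation of $AX=XB$ in \cite[Section 3]{BG}, applied to an equivalence relation instead of an edge relation. Representing tuples by products and merged objects by sums is Pago's idea. Describing a run in logic over its active objects goes back to \cite{BGS,DRR}, and viewing CPT as repeated formation of tuples and quotients to \cite{GKPS}. Lowering the degree by naming monomials is folklore in the spirit of \cite{Tseitin}. Our contribution is to combine these directly.

\section{Preliminaries}

Graphs are finite structures with binary relations, where vertex colours are diagonal relations. They need not be connected. We write $\mathcal C^\ell$ for first-order logic with $\ell$ variables and counting quantifiers $\exists^{\ge j}$, which also express $\exists^{=j}$ and $\forall$. Equality is treated as an ordinary relation symbol, and no atomic formula may repeat a variable. The tuple $\bx[i\mapsto u]$ is $\bx$ with its $i$-th entry replaced by $u$.

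\section{Choiceless Polynomial Time}

As in \cite{Pago}, we present CPT through BGS-logic \cite{BGS,Rossman}. The \emph{objects} over a graph $G$ are its vertices, called \emph{atoms}, and the hereditarily finite sets built from them. Atoms have no elements, and numbers are von Neumann ordinals. A collection of objects is \emph{transitive} if it contains all elements of its members. \emph{Terms} are built from variables by
\[
\emptyset,\quad \Atoms,\quad \Pair(r,s),\quad \Union(r),\quad \Unique(r),\quad \Card(r),\quad \{s:x\in r:\varphi\}.
\]
Here $\Pair(r,s)=\{r,s\}$, $\Union(r)=\bigcup r$ and $\Card(r)=|r|$. The value of $\Unique(r)$ is the element of $r$ if $r$ is a singleton, and $\emptyset$ otherwise. The last term collects the values of $s$ for those $x\in r$ that satisfy $\varphi$. \emph{Formulas} are Boolean combinations of $r=s$, $r\in s$ and $E(r,s)$ for edge relations $E$.

A \emph{sentence} $\Pi$ consists of a term $\Pi_{\rm step}(x)$, formulas $\Pi_{\rm halt}(x)$ and $\Pi_{\rm out}(x)$, and a polynomial $p$. Its run on $G$ has the states $q_0=\emptyset$ and $q_{i+1}=\Pi_{\rm step}(q_i)$, and ends when $\Pi_{\rm halt}(q_i)$ holds. The \emph{active} objects form the least transitive collection that contains the atoms, $\emptyset$, and the values of all subterms evaluated in the run. The run is cut off if its time (number of steps) or space (number of active objects) exceeds $p(|V(G)|)$. We have $G\models\Pi$ if it is not cut off and its last state satisfies $\Pi_{\rm out}$.

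\begin{definition}[\cite{Pago}]\label{def:dist}
CPT \emph{distinguishes all graphs in $\mathcal K$} if there are a constant $k$ and a polynomial $p$ with the following property. For any non-isomorphic $G,H\in\mathcal K$, some sentence with at most $k$ variables and time and space bound $p$ holds in $G$ and fails in $H$.
\end{definition}

Thus Theorem~\ref{thm:main} is Theorem~\ref{thm:explicit} with $N=\max\{p(|V(G)|),|V(H)|\}$.

\begin{remark}\label{rem:space}
Section 3 of \cite{Pago} bounds the number of sets that a sentence creates, but the cut-off rule sketched there measures space by the transitive closure of $q_i$ alone. We prove Theorem~\ref{thm:explicit} under both rules. For a fixed sentence, $N$ is polynomial under either, since each subterm adds at most $m^k+m+1$ objects to $m$ existing ones. When the sentence varies with the pair, as in Definition~\ref{def:dist}, the space bound has to cover intermediate values. Otherwise a long term with few variables could list all orderings of the vertices and test isomorphism to $G$ without changing the state, and every class would satisfy the definition.
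\end{remark}

\section{The extended polynomial calculus}

A derivation in the \emph{polynomial calculus} \cite{CEI} starts from a set $P$ of polynomials over $\mathbb Q$ and the Boolean axioms $X^2-X$ for its variables. It may multiply a line by a variable and take linear combinations of two lines. A \emph{refutation} is a derivation of $1$. Its \emph{size} is the number of occurrences of monomials, and its \emph{degree} is the largest degree of a line. In $\EPC$ one may also introduce an \emph{extension axiom} $X-f$, where $X$ is a fresh variable. Such variables have no Boolean axiom.

We write $f\equiv g$ if $f-g$ is zero or has been derived. A chain of such equations describes a derivation: each link is a linear combination of earlier lines multiplied by monomials. The following lemma lets us postpone all concern for degree $3$ and for the shape of the extension axioms.

\begin{lemma}\label{lem:degree}
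Let $P$ consist of polynomials of degree at most $2$. Suppose that $P$ has an $\EPC$-refutation of degree $d$ and size at most $S$ in which each extension axiom is $X-(\mu_1+\dots+\mu_n)$, for $1\le n\le S$ non-constant monomials $\mu_i$, not necessarily distinct. Then $P$ has a restricted $\EPC_3$-refutation of size $(Sd)^{O(1)}$, in which all new coefficients have $O(\log S)$ bits.
\end{lemma}

\begin{proof}
Order the variables of the refutation. Put $Y_1=1$, and $Y_Z=Z$ for each variable $Z$. For a monomial $Z\nu$ with least variable $Z$ and $\nu\ne1$, let $Y_{Z\nu}$ be an extension variable for $Z\cdot Y_\nu$, introduced when first needed.

For every variable $Z$ and monomial $\mu$ we can derive $Z\,Y_\mu\equiv Y_{Z\mu}$ in degree $3$ and size $O(\deg\mu+1)$. This holds by definition unless $\mu=Z'\nu$ with least variable $Z'<Z$. In that case, induction on the degree gives
\[
Z\,Y_\mu\equiv Z\,Z'\,Y_\nu\equiv Z'\,Y_{Z\nu}\equiv Y_{Z\mu}.
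\]

Now replace each monomial $\mu$ in the refutation by $Y_\mu$. Linear combinations remain valid, and the identities above simulate multiplications. Input and Boolean axioms have degree at most $2$, so their translations follow from the product axioms. An extension axiom becomes $X-\sum_{i=1}^nY_{\mu_i}$. Listing each summand $n$ times puts this in the form $X-\frac1n\sum_{j=1}^{n^2}X_j$. (If distinct variables are wanted, make copies using the case $n=1$.)
\end{proof}

\section{The isomorphism system and its preserved relations}

\begin{definition}[\cite{BG,Pago}]
For $v\in V(G)$ and $w\in V(H)$, let $X_{vw}$ be a variable if $v$ and $w$ have the same colour, and $0$ otherwise. The system $\Piso(G,H)$ consists of
\[
\sum_{w}X_{vw}-1\ \ (v\in V(G)),\qquad \sum_{v}X_{vw}-1\ \ (w\in V(H)),
\]
and all products $X_{vw}X_{v'w'}$ for which $\{(v,w),(v',w')\}$ is not a local isomorphism.
\end{definition}

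Fix $G$, $H$ and $k$, and put $\ell=2k+2$. We build a single $\EPC$-derivation from $\Piso(G,H)$, whose degree never exceeds $\ell$. The lemmas below describe how to continue it. \emph{We stop as soon as $1$ is derived, and every conclusion below is asserted only if this has not happened.}

\begin{definition}
A \emph{matching} consists of finite collections $U$ and $W$ of objects over $G$ and $H$, and a matrix $(X_{ab})_{a\in U,b\in W}$ of variables and zeros in which every row sum and every column sum is $\equiv1$. For tuples of equal length put $X_{\ba\bb}=\prod_iX_{a_ib_i}$.

A \emph{relation} is a pair $R=(R^G,R^H)$ with $R^G\subseteq U^m$ and $R^H\subseteq W^m$. It is \emph{preserved} if $X_{\ba\bb}\equiv0$ whenever exactly one of $\ba\in R^G$ and $\bb\in R^H$ holds.

A \emph{stage} is a matching in which $U$ and $W$ are transitive and contain all atoms, and in which $=$, $\in$, the unary relation $\Atoms$ and the edge relations are preserved.
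\end{definition}

The axioms of $\Piso(G,H)$ say that $U=V(G)$ and $W=V(H)$ form a stage. A formula defines a relation by being evaluated once in $U$ and once in $W$.

\begin{lemma}\label{lem:count}
In a matching, every relation that is $\mathcal C^\ell$-definable from preserved relations can be made preserved. Hence $\mathcal C^\ell$-sentences over preserved relations have the same truth value on both sides, and preserved unary relations have the same size on both sides. In particular, $|U|=|W|$.

The derivation consists of pieces of size $(|U|+|W|)^{O(k)}$, each of which derives one monomial $X_{\ba\bb}$ with $|\ba|\le\ell$ from other such monomials and the row and column sums.
\end{lemma}

\begin{proof}
We use induction on the formula $\varphi(\bx)$. Atomic formulas are covered by the hypothesis, and an unused variable in $\bx$ only multiplies the monomial by a further entry. If a Boolean combination has different truth values at $\ba$ and $\bb$, then so has one of its parts.

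Let $\varphi=\exists^{\ge j}y\,\psi(\bx,y)$, and let $P\subseteq U$ and $Q\subseteq W$ be the sets of witnesses at $\ba$ and $\bb$. By induction, $X_{\ba\bb}X_{ab}\equiv0$ whenever exactly one of $a\in P$ and $b\in Q$ holds. Therefore
\[
|P|\,X_{\ba\bb}
\equiv X_{\ba\bb}\!\!\sum_{a\in P,\,b\in W}\!\!X_{ab}
\equiv X_{\ba\bb}\!\!\sum_{a\in P,\,b\in Q}\!\!X_{ab}
\equiv X_{\ba\bb}\!\!\sum_{a\in U,\,b\in Q}\!\!X_{ab}
\equiv |Q|\,X_{\ba\bb}.
\]
If the truth values of $\varphi$ differ, then $|P|\ne|Q|$, and division gives $X_{\ba\bb}\equiv0$. For a sentence the tuples are empty and this monomial is $1$, so different truth values would end the derivation.
\end{proof}

\section{Simulating a run -- Proof of Theorems \ref{thm:main} and \ref{thm:explicit}}

We first state the lemma that creates new sets and deduce the theorems from it. Its proof closes the section. For a relation $R$ of arity $k+1$, write $R^G(\ba)=\{c:(\ba,c)\in R^G\}$, and likewise for $H$.

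\begin{lemma}\label{lem:add}
In a stage, let $A$ and $R$ be preserved relations of arities $k$ and $k+1$. The matrix can be extended to a stage on
\[
U'=U\cup\{R^G(\ba):\ba\in A^G\},\qquad W'=W\cup\{R^H(\bb):\bb\in A^H\}.
\]
All preserved relations stay preserved, and the relation ``$A(\bx)$ and $y=R(\bx)$'' becomes preserved.

Each new variable abbreviates a sum of at most $|W|^k$ monomials of degree $k$. Apart from uses of Lemma~\ref{lem:count} in the old and the new stage, the derivation has size $(|U|+|W|)^{O(k)}$, and it is empty if no object is added.
\end{lemma}

For example, we can add the numbers $0,1,2,\dots$ in turn to a non-empty stage. To add $j$, let $A$ contain all tuples and let $R(\bx,z)$ be $\bigvee_{i<j}z=i$. Projecting the resulting relation shows that the unary relation $y=j$ is preserved.

Let $x_1,\dots,x_k$ be the variables of $\Pi$, so that assignments are $k$-tuples.

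\begin{lemma}\label{lem:terms}
Consider a stage to which $0=\emptyset$ has been added, and a preserved relation $A$ of arity $k$. For every term $t$, we can extend the stage by exactly the objects that become active when $t$ is evaluated at the assignments in $A$, in such a way that
\[
\Gamma_t=\{(\ba,t(\ba)):\ba\in A\}
\]
is preserved. The same holds for a formula $\varphi$ and the relation $\{\ba\in A:\varphi(\ba)\}$.
\end{lemma}

\begin{proof}
We use induction on terms and formulas. Except in a comprehension, we first treat the immediate subexpressions on $A$. We abbreviate $\exists v\,(\Gamma_r(\bx,v)\wedge u\in v)$ by $u\in r(\bx)$. Each definition below needs at most $k+3\le\ell$ variables, so Lemma~\ref{lem:count} applies to it.

\smallskip\noindent\emph{Formulas.}
If $\rho$ is $=$, $\in$ or an edge relation, then $\rho(r,s)$ is defined by $\exists u\exists v\,(\Gamma_r(\bx,u)\wedge\Gamma_s(\bx,v)\wedge\rho(u,v))$. Boolean connectives are taken relative to $A$.

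\smallskip\noindent\emph{Terms whose values are already present.}
For $x_i$ and $\emptyset$, the relation $\Gamma_t(\bx,y)$ is $A(\bx)\wedge y=x_i$ and $A(\bx)\wedge y=0$, respectively. For $\Unique(r)$, it says that $A(\bx)$ holds, that $y\in r(\bx)$ if $\exists^{=1}u\;u\in r(\bx)$, and that $y=0$ otherwise.

\smallskip\noindent\emph{Counting.}
The largest value $m$ of $\Card(r)$ on $A$ is the same on both sides, because the sentences $\exists\bx\,\exists^{\ge j}u\;u\in r(\bx)$ have the same truth values. (If $A$ is empty, there is nothing to do.) Add the numbers $0,\dots,m$, which are all active. Then $\Gamma_t(\bx,y)$ is
\[
A(\bx)\wedge\bigvee_{j\le m}\bigl(y=j\wedge\exists^{=j}u\;u\in r(\bx)\bigr).
\]

\noindent\emph{Terms that collect objects.}
For $\{s:x_i\in r:\varphi\}$, first treat $r$ on $A$. Then treat $\varphi$ on the relation $\exists u\;x_i\in r(\bx[i\mapsto u])$, which consists of the assignments at which $\varphi$ is evaluated. Then treat $s$ on those of them that satisfy $\varphi$. In all four remaining cases, $z\in t(\bx)$ is now defined by a formula $R(\bx,z)$:
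\[
\begin{array}{l@{\qquad}l}
t & R(\bx,z)\\ \hline
\Atoms & \Atoms(z)\\
\Pair(r,s) & \Gamma_r(\bx,z)\vee\Gamma_s(\bx,z)\\
\Union(r) & \exists u\,(u\in r(\bx)\wedge z\in u)\\
\{s:x_i\in r:\varphi\} & \exists u\,(u\in r(\bx)\wedge\Gamma_s(\bx[i\mapsto u],z)).
\end{array}
\]
Lemma~\ref{lem:add} adds the values of $t$ and makes $\Gamma_t$ preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Start with the stage $V(G),V(H)$. By Lemma~\ref{lem:count} the graphs have the same number of vertices, which is positive since $\Pi$ separates them. Add $\emptyset$. Let $q_i$ and $q_i'$ be the states of $\Pi$ on $G$ and on $H$, ignoring for now the cut-off on $H$. The relation $Q_i=(\{q_i\},\{q_i'\})$ is preserved for $i=0$.

Given that $Q_i$ is preserved, apply Lemma~\ref{lem:terms} to $\Pi_{\rm halt}$, with $A(\bx)=\bigwedge_jQ_i(x_j)$. By Lemma~\ref{lem:count}, either both runs continue or both halt. If they continue, apply Lemma~\ref{lem:terms} to $\Pi_{\rm step}$. Then $Q_{i+1}(y)=\exists\bx\,\Gamma_{\Pi_{\rm step}}(\bx,y)$ is preserved. If they halt, apply it to $\Pi_{\rm out}$, which shows that the outputs agree.

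The two runs also use the same resources. They have the same length, and their numbers of active objects are $|U|=|W|$. The transitive closures of $q_i$ and $q_i'$ have equal size too, since they arise from $Q_i$ by repeatedly passing from a preserved relation $T(z)$ to $T(z)\vee\exists y\,(T(y)\wedge z\in y)$. So under either rule of Remark~\ref{rem:space}, the run on $H$ is not cut off, and $H\models\Pi$. This is false. Hence the construction must have stopped at some point with a derivation of $1$.

It remains to bound the size. The stages are nested, and $U$ only contains active objects. So $|U|,|W|\le N$ in every stage that we complete. There are therefore only $N^{O(k)}$ monomials that Lemma~\ref{lem:count} can ask for. We derive each of them at most once, at cost $N^{O(k)}$. The other work in Lemma~\ref{lem:add} costs $N^{O(k)}$ per call, and occurs only when $U$ grows or in the call that ends the derivation. This happens at most $N+1$ times. The total size is thus $N^{O(k)}$, however long $\Pi$ is. All coefficients are integers of absolute value $N^{O(k)}$, and we only divide by such integers. Lemma~\ref{lem:degree} now gives the required refutation.
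\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:add}]
Call the members of $U$ and $W$ \emph{old}, and the other members of $U'$ and $W'$ \emph{new}. By Lemma~\ref{lem:count}, the following relations are preserved in the old stage:
\begin{align*}
\Old(\bx,y)&:\iff A(\bx)\wedge\neg\Atoms(y)\wedge\forall z\,(z\in y\leftrightarrow R(\bx,z)),\\
D(\bx)&:\iff A(\bx)\wedge\neg\exists y\,\Old(\bx,y),\\
\bx\sim\bx'&:\iff D(\bx)\wedge D(\bx')\wedge\forall z\,(R(\bx,z)\leftrightarrow R(\bx',z)).
\end{align*}
By transitivity of $U$ and $W$, the first says that $A(\bx)$ holds and $R(\bx)$ is the old object $y$. If there are no new objects, we are done. In general, $D$ consists of the tuples that produce new sets, and $\sim$ is an equivalence relation on $D$. Its classes are $[c]=\{\ba\in A^G:R^G(\ba)=c\}$ for new $c\in U'$, and likewise $[d]$ for new $d\in W'$.

\smallskip\noindent\emph{The new entries.}
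Multiplying $k$ row sums or $k$ column sums gives
\begin{equation}\label{eq:tuples}
\sum_{\bb'\in W^k}X_{\ba\bb'}\equiv1\quad(\ba\in U^k),\qquad
\sum_{\ba'\in U^k}X_{\ba'\bb}\equiv1\quad(\bb\in W^k).
\end{equation}
For new $c,d$ and any $\ba\in[c]$, $\bb\in[d]$, we claim that
\begin{equation}\label{eq:key}
\sum_{\bb'\in[d]}X_{\ba\bb'}
\ \equiv\sum_{\ba'\in[c],\ \bb'\in[d]}X_{\ba\bb'}X_{\ba'\bb}
\ \equiv\ \sum_{\ba'\in[c]}X_{\ba'\bb}.
\end{equation}
Multiply the left side by the second sum in \eqref{eq:tuples}. The terms with $\ba'\notin[c]$ are $\equiv0$, since $\ba\not\sim\ba'$ whereas $\bb'\sim\bb$. This proves the first equation, and the second is symmetric.

The left side of \eqref{eq:key} does not depend on $\bb$, and the right side does not depend on $\ba$. So all these sums, for all $\ba\in[c]$ and $\bb\in[d]$, are provably equal. Let $X_{cd}$ be an extension variable for one of the left-hand sums, or $0$ if that sum is the zero polynomial. Then $X_{cd}$ is provably equal to each of them. All entries between an old and a new object are $0$.

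\smallskip\noindent\emph{Row and column sums.}
The old sums are unchanged. For new $c$ and $\ba\in[c]$, preservation of $D$ and \eqref{eq:tuples} give
\[
\sum_{d\in W'}X_{cd}\equiv\sum_{\bb\in D^H}X_{\ba\bb}\equiv\sum_{\bb\in W^k}X_{\ba\bb}\equiv1.
\]
Columns are symmetric, so we have a matching. If $|U'|\ne|W'|$, subtracting all column sums from all row sums yields a non-zero constant, and we stop here.

\smallskip\noindent\emph{Relations.}
Old relations stay preserved, because $X_{\ba\bb}=0$ if one tuple is entirely old and the other is not. Next, let $\New(\bx,y)$ say that $y$ is new and $\bx\in[y]$. Suppose that it holds for $(\ba,c)$ and fails for $(\bb,d)$; the opposite case is symmetric. If $d$ is old or $\bb$ has a new entry, then $X_{\ba\bb}X_{cd}=0$. Otherwise $\bb\in W^k\setminus[d]$, and
\[
X_{\ba\bb}X_{cd}\equiv\sum_{\bb'\in[d]}X_{\ba\bb}X_{\ba\bb'}\equiv0,
\]
since $\ba\sim\ba$ whereas $\bb\not\sim\bb'$. So $\New$ is preserved.

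Write $=_0$ and $\in_0$ for the old equality and membership relations. On $U'$ and on $W'$ we have
\begin{align*}
y=y'&\iff y=_0y'\ \vee\ \exists\bx\,(\New(\bx,y)\wedge\New(\bx,y')),\\
z\in y&\iff z\in_0y\ \vee\ \exists\bx\,(\New(\bx,y)\wedge R(\bx,z)),\\
A(\bx)\wedge y=R(\bx)&\iff\Old(\bx,y)\vee\New(\bx,y).
\end{align*}
Lemma~\ref{lem:count} needs only a matching, so it makes these three relations preserved. Finally, $U'$ and $W'$ are transitive because the new sets consist of old objects. Hence they form a stage. Outside Lemma~\ref{lem:count}, we derived $(|U|+|W|)^{O(k)}$ equations, each at cost $(|U|+|W|)^{O(k)}$ and in degree at most $2k$.
\end{proof}

\section{Discussion and future work}

The semantics of CPT enters the proof only through the definitions in Lemma~\ref{lem:terms} and the comparison of the two runs. All the algebra lies in Lemmas~\ref{lem:degree}, \ref{lem:count} and~\ref{lem:add}.

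Pago asks whether the degree bound in $\EPC_3$ is a real limitation. The proof of Lemma~\ref{lem:degree} also works for arbitrary extension axioms, except that the result is no longer restricted. So any $\EPC$-refutation of $\Piso(G,H)$ can be brought to degree $3$ at a cost polynomial in its size and degree.

The discussion in \cite{Pago} further observes that the extension axioms used there are closed under $\mathrm{Aut}(G)\times\mathrm{Aut}(H)$. This is not part of Theorem~\ref{thm:main}, and we do not claim it for our refutation. We break symmetry by choosing one sum in \eqref{eq:key} and by ordering the variables in Lemma~\ref{lem:degree}. It would be interesting to see whether the same argument also shortens the symmetric simulation of \cite{DGKP}.

\end{document}
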